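\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MC}{\ensuremath{p\text{-}\mathrm{MC}(\mathrm{FO},\mathfrak G_{lb})}}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\eps}{\varepsilon}

\title{First-Order Model-Checking in Linear Time on\\ Scale-Free and Clustered Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real networks have heavy-tailed degrees and many triangles. Dreier, Kuinke and Rossmanith solved first-order model-checking in almost linear expected time on \emph{unclustered} random graphs with power-law exponent $\alpha\ge3$. At exponent $3$, which includes preferential attachment graphs, their run time is $\log(n)^{f(|\varphi|)}n$. They left clustered models open.

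We drop the restriction on clustering: their bound on the probabilities of edge sets is needed only for paths. If it holds up to constant factors, we obtain expected time $f(|\varphi|)n$, even at exponent $3$. This covers preferential attachment graphs, as well as Chung--Lu, configuration, hyperbolic and geometric inhomogeneous random graphs with $\alpha\ge 3$. The result follows from a deterministic algorithm whose run time on every graph is bounded in terms of the number of short paths starting at each vertex.

For vertex-labeled Chung--Lu, hyperbolic and geometric inhomogeneous random graphs, the range of exponents is optimal: for $2<\alpha<3$ there is no expected FPT algorithm unless $\rm AW[*]\subseteq FPT/poly$. Under the same assumption, $f$ cannot be elementary.
\end{abstract}

\section{Introduction}

Social, biological and technical networks share two prominent features. Their degrees are heavy-tailed, with a fraction of roughly $k^{-\alpha}$ of the vertices having degree $k$. They are also clustered, meaning that two neighbors of a vertex are often adjacent. Preferential attachment graphs~\cite{BR} and Chung--Lu graphs~\cite{CL} reproduce the first feature. Hyperbolic random graphs~\cite{HRG} and geometric inhomogeneous random graphs (GIRGs)~\cite{BKL} reproduce both.

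Algorithmic meta-theorems tell us which features make whole families of problems easy. For the problems definable in first-order logic, such as finding a fixed pattern or a dominating set of fixed size, they concern the following parameterized problem.

\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\MC}\\
\emph{Input:}& A vertex-labeled graph $G$ and a first-order sentence $\varphi$\\
\emph{Parameter:}& The length $|\varphi|$\\
\emph{Problem:}& Decide whether $G\models\varphi$
\end{tabular}}
\end{center}

On general graphs this problem is $\rm AW[*]$-complete~\cite{DFT}. Dreier, Kuinke and Rossmanith~\cite{DKR} proved that it is tractable on average if the degree exponent is at least $3$ and the random graph is unclustered. In this work we show that clustering is no obstacle, and we reach linear expected time at the critical exponent $3$. For Chung--Lu graphs, hyperbolic random graphs and GIRGs we obtain a dichotomy: linear time for $\alpha\ge3$ and hardness for $2<\alpha<3$.

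\subsection{Average Case Complexity}

A \emph{random graph model} is a sequence $(\Gn)_{n\in\mathbb N}$, where $\Gn$ is a random simple graph with $n$ vertices. We measure run time as in~\cite{DKR}. The algorithm must always be correct, and an adversary chooses the labels after seeing the graph.

\begin{definition}[\cite{DKR}]\label{def:time}
A deterministic algorithm for \MC{} with run time $t(G,\varphi)$ has \emph{expected time} $g(|\varphi|,n)$ on $(\Gn)$ if $\E[t(\lambda(\Gn),\varphi)]\le g(|\varphi|,n)$ for all $n$, all $\varphi$, and all functions $\lambda$ that equip each graph with at most $|\varphi|$ unary labels. \emph{Expected FPT time} means expected time $g(|\varphi|)n^{O(1)}$.
\end{definition}

\subsection{Previous Work}

In the worst case, model-checking takes linear time on classes of bounded expansion~\cite{DKT} and almost linear time on nowhere dense classes~\cite{GKS}. Very recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} obtained almost cubic time on all monadically dependent classes. None of these results applies to preferential attachment graphs. These graphs have bounded degeneracy and are asymptotically almost surely (a.a.s.) somewhere dense~\cite{DKRminors}, and a class with both properties is not monadically dependent (see~\cite{Dv18}).

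On random graphs, Grohe~\cite{Grohe} obtained almost linear expected time for $G(n,n^{o(1)}/n)$. Bounded expansion has been established for certain Chung--Lu and configuration graphs with $\alpha>3$~\cite{Demaine} and for certain random intersection graphs~\cite{Farrell}.

The closest and most general earlier result is that of~\cite{DKR}. There, a model is called \emph{$\alpha$-power-law-bounded}, for $\alpha>2$, if its vertices can be numbered such that every edge set $F$ satisfies
\begin{equation}\label{eq:plb}
\Pr[F\subseteq E(\Gn)]\le \kappa^{|F|^2}\prod_{v_iv_j\in F}\frac{(n/i)^{1/(\alpha-1)}(n/j)^{1/(\alpha-1)}}{n}.
\end{equation}
Here $\kappa$ is $O(1)$ for $\alpha>3$, it is $\log(n)^{O(1)}$ for $\alpha=3$, and it is $O(n^\eps)$ for every $\eps>0$ if $\alpha<3$. In these three cases the expected run times of~\cite{DKR} are
\begin{equation}\label{eq:old}
f(|\varphi|)\,n,\qquad \log(n)^{f(|\varphi|)}\,n,\qquad O(n^{3-\alpha})^{f(|\varphi|)}\,n .
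\end{equation}
For $\alpha\ge3$, condition~\eqref{eq:plb} allows only polylogarithmically many triangles in expectation. Dreier and Rossmanith~\cite{DR} proved hardness for Chung--Lu graphs with rational exponent between $2.5$ and $3$. Among the questions left open in~\cite{DKR} are the complexity on clustered models, Chung--Lu graphs with exponent below $2.5$, and the existence of algorithms with elementary dependence on $\varphi$. We address all three.

\section{Our Results}

\subsection{Path-Boundedness}

We require an inequality like~\eqref{eq:plb} only for paths, and we allow random vertex weights.

\begin{definition}\label{def:pb}
Let $\Lambda(\ell,n)\ge1$ be non-decreasing in $\ell$. A model $(\Gn)$ is \emph{path-bounded with slack $\Lambda$} if every $\Gn$ can be coupled with independent (possibly deterministic) vertex weights $w_v\ge1$ such that
\begin{enumerate}
\item $\sum_v\Pr[w_v\ge x]\le n/x^2$ for all $x\ge1$, and
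\item for all distinct vertices $u_0,\dots,u_\ell$,
\[
\Pr\bigl[u_0\dots u_\ell\text{ is a path in }\Gn\bigm| (w_v)_v\bigr]\le\Lambda(\ell,n)\prod_{i=1}^{\ell}\frac{w_{u_{i-1}}w_{u_i}}{n}.
\]
\end{enumerate}
The slack is \emph{constant} if it depends only on $\ell$.
\end{definition}

The first condition bounds the weights by a power law with exponent $3$. It holds, for example, for $w_{v_i}=\sqrt{n/i}$. There is no condition on cycles, so a path may close to a triangle with probability one.

\subsection{Model Checking}

Our main result is the following. The algorithm receives only the labeled graph and the sentence. It knows neither the weights nor any underlying geometry.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and an algorithm that solves \MC{} on every path-bounded model with slack $\Lambda$ in expected time
\[
f(|\varphi|)\cdot\Lambda\bigl(f(|\varphi|),n\bigr)\cdot n .
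\]
In particular, the expected time is linear in $n$ if the slack is constant.
\end{theorem}

This implies all three bounds in~\eqref{eq:old}, even if~\eqref{eq:plb} holds only for paths (Section~\ref{sec:plb}). The standard models have constant slack or linearly many paths of each length, which gives the next theorem. The models are defined in Section~\ref{sec:models}.

\begin{theorem}\label{thm:models}
On each of the following models, with fixed parameters, \MC{} can be solved in expected time $f(|\varphi|)n$ for some function $f$:
\begin{itemize}
\item preferential attachment, Chung--Lu and configuration graphs with exponent $\alpha\ge3$,
\item hyperbolic random graphs and GIRGs with exponent $\alpha\ge3$,
\item Kleinberg graphs, and random intersection graphs with parameter $\delta\ge1$.
\end{itemize}
\end{theorem}

We complement these bounds with respect to both the exponent and the formula.

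\begin{theorem}\label{thm:lower}
Assume $\rm AW[*]\not\subseteq FPT/poly$.
\begin{enumerate}
\item For every $2<\alpha<3$, \MC{} cannot be solved in expected FPT time on Chung--Lu graphs, on hyperbolic random graphs, or on GIRGs with exponent $\alpha$.
\item For every $\alpha>2$ and every elementary function $g$, it cannot be solved in expected time $g(|\varphi|)n^{O(1)}$ on Chung--Lu graphs with exponent $\alpha$.
\end{enumerate}
\end{theorem}

Like the lower bounds in~\cite{DR}, these use the adversarial labels of Definition~\ref{def:time}.

\subsection{Structure}

Let $\pi_L(v)\ge1$ be the number of paths with at most $L$ edges that start at $v$. We use only one property of the random graph.

\begin{theorem}\label{thm:moment}
If $(\Gn)$ is path-bounded with slack $\Lambda$, then $\E\bigl[\sum_v\pi_L(v)^{1/2}\bigr]\le C_L\,\Lambda(L,n)\,n$, where $C_L$ is computable from $L$.
\end{theorem}

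The exponent $1/2$ does not depend on $L$. This is what the following worst-case result needs.

\begin{theorem}\label{thm:instance}
There are a computable function $f$ and an algorithm that, given a sentence $\varphi$, a rational $\eps\in(0,1]$ and any graph $G$ with at most $|\varphi|$ labels, decides whether $G\models\varphi$ in time
\[
L\sum_{v\in V(G)}\pi_L(v)^{\eps},\qquad\text{where }L=f(|\varphi|,\eps).
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once from these two theorems with $\eps=1/2$.

\section{Techniques}

The algorithm of~\cite{DKR} splits every neighborhood into a small core with attached protrusions. This approach meets two obstacles. In geometric models, the neighborhood of a hub contains large grid-like pieces. Moreover, at exponent $3$ the neighborhoods of radius two already have total size of order $n\log n$, so we cannot afford to visit them one by one.

We start from the observation that \emph{dense structures create many paths}. Suppose $t$ vertices have $N$ common neighbors. A path can alternate between the two sides, so there are about $N^{t-1}$ paths of length $2t-2$. Thus $N$ is at most about $\pi_{2t}^{1/(t-1)}$, and a large constant $t$ makes the exponent as small as we like. We use this idea twice in Section~\ref{sec:sparse}. It yields a vertex order in which each vertex reaches few smaller vertices. It also shows that every large vertex set contains many vertices that become far apart after deleting a \emph{constant} number of vertices.

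In Section~\ref{sec:compress} we use these facts to restrict each quantifier to a short list of representatives. Since only constantly many vertices are deleted, the number of types that we compare stays constant. In Section~\ref{sec:mc}, Gaifman's theorem localizes the cost, so that only the vertices near a dense spot pay for it.

Several tools come from the theory of sparse graphs. Strong and weak reachability are due to Kierstead and Yang~\cite{KY}, and our greedy order is related to that of Dvo\v r\'ak~\cite{Dv13}. Lemma~\ref{lem:sunflower} is a form of uniform quasi-wideness~\cite{NO}, which was used to count types in~\cite{PST}. Model-checking via representatives appears in~\cite{GGK,DMS}, and Lemma~\ref{lem:swap} is a variant of the rank-preserving locality result of~\cite{DMS}. The localization follows~\cite{FG01}, with neighborhood covers as in~\cite{GKS}. What we add is the control of these tools by path counts, and a way of choosing representatives whose cost is polynomial in the resulting bounds.

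\section{Notations and Definitions}

\subsection{Graphs and Paths}

A path is a sequence of distinct vertices in which consecutive ones are adjacent. We write $|G|=|V(G)|$ and $\pi_L(G)=\max_v\pi_L(v)$. Path counts do not decrease with $L$ and do not increase when passing to a subgraph. They are comparable at nearby vertices.

\begin{lemma}\label{lem:near}
If $\dist(u,v)\le D$, then $\pi_L(u)\le\pi_{L+D}(v)^2$.
\end{lemma}
\begin{proof}
Fix a shortest path $Q$ from $v$ to $u$. Given a path $P$ of length at most $L$ starting at $u$, follow $Q$ up to its first vertex $x$ on $P$. Continue along $P$, once backwards and once forwards. This gives an ordered pair of paths from $v$, each of length at most $L+D$. The pair determines $P$, since $x$ is the last vertex of their common prefix.
\end{proof}

\subsection{Orders}

Let $\prec$ be a linear order on $V(G)$ and $r\ge1$. The set $\SR_r(v)$ consists of all $u\prec v$ that are joined to $v$ by a path of length at most $r$ whose inner vertices are larger than $v$. The set $\WR_r(v)$ consists of all $u$ that are joined to $v$ by a walk of length at most $r$ with minimum $u$. In particular, $v\in\WR_r(v)$.

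Let $\vec G_r$ be the digraph with an arc from each $v$ to each $u\in\SR_r(v)$. For $S\subseteq V(G)$ and $v\notin S$, let $A^j_S(v)$ be the set of vertices reachable from $v$ in $\vec G_r-S$ by at most $j$ arcs. We put $A_S(v)=A_S^r(v)$ and $A(v)=A_\emptyset(v)$. The value of $r$ will be clear from the context.

\begin{lemma}\label{lem:facts}
The following hold.
\begin{enumerate}
\item[(a)] $|\WR_r(v)|\le(1+\max_u|\SR_r(u)|)^r$.
\item[(b)] If $A_S(u)\cap A_S(v)=\emptyset$, then $u$ and $v$ have distance greater than $r$ in $G-S$.
\item[(c)] $A(v)\subseteq\WR_{r^2}(v)$. If $u,c\in A(v)$ and $u\preceq c$, then $u\in\WR_{2r^2}(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left-to-right minima of a path of length at most $r$ form a directed path in $\vec G_r$ that ends at its minimum. This gives (a). Applying it from both ends of a path gives (b). For (c), replacing arcs by their defining paths turns a directed path from $v$ to $u$ with at most $r$ arcs into a walk of length at most $r^2$ with minimum $u$. For the second claim, concatenate the walks obtained for $c$ and $u$.
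\end{proof}

\subsection{First-Order Logic}

For a tuple $\bar a$ in a labeled graph, $\tp_0(\bar a)$ records the equalities, adjacencies and labels of its entries. We set $\tp_{q+1}(\bar a)=\{\tp_q(\bar ab): b\in V(G)\}$. Two tuples have the same \emph{$q$-type} $\tp_q$ if and only if they satisfy the same formulas of quantifier rank at most $q$. The truth of such a formula can be read off the type. The number and size of the $q$-types are bounded by a computable function of $q$, the tuple length and the number of labels.

\subsection{Model of Computation}

We use a RAM with logarithmic word size, and graphs are given by adjacency lists. A table indexed by pairs of vertices can be used without initializing it~\cite[Exercise 2.12]{AHU}. In Sections~\ref{sec:sparse}--\ref{sec:mc}, $\eps\in(0,1]$ is rational. All constants there, including $L$ and those in the $O$-notation, are computable from the parameters of the respective statement and do not depend on the graph.

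\section{Structure Theorem for Path-Bounded Random Graph Models}

At exponent $3$ the expected number of paths can be superlinear, but the excess is concentrated on the few vertices close to hubs. We truncate the weights to make this precise.

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $x\ge1$ and call a vertex \emph{heavy} if its weight exceeds $x$. Integrating the tail bound in Definition~\ref{def:pb} gives
\[
\sum_v\E[w_v]\le2n,\qquad \sum_v\E[w_v\mathbf 1_{w_v>x}]\le\frac{2n}{x},\qquad \sum_v\E[w_v^2\mathbf 1_{w_v\le x}]\le n(1+2\ln x).
\]
Let $X$ count the paths of length at most $L$ without a heavy inner vertex. Let $Y$ count those among them that end at a heavy vertex. In the bound of Definition~\ref{def:pb}, the two ends of a nontrivial path contribute their weights and the inner vertices contribute their squared weights. The weights are independent, so summing over all paths yields
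\[
\E[X]\le K_x\quad\text{and}\quad\E[Y]\le K_x/x,\qquad\text{where }K_x=4(L+1)\Lambda(L,n)\,n\,(1+2\ln x)^L .
\]
For every vertex $v$, either all paths counted by $\pi_L(v)$ are counted by $X$, or one of them has a prefix counted by $Y$. Hence at most $X/x+Y$ vertices satisfy $\pi_L(v)\ge x$. Taking $x=2^i$, we get
\[
\E\Bigl[\sum_v\pi_L(v)^{1/2}\Bigr]\le\sum_{i\ge0}2^{(i+1)/2}\cdot\frac{2K_{2^i}}{2^i}\le C_L\,\Lambda(L,n)\,n.\qedhere
\]
\end{proof}

\section{Orders and Sunflowers in Graphs with Few Paths}\label{sec:sparse}

\subsection{Computing an Order}

\begin{lemma}\label{lem:order}
For all $r$ and $\eps$ there is an $L$ such that, given $G$, one can compute in time $O(\sum_v\pi_L(v)^\eps)$ an order of $V(G)$ and the sets $\SR_j(v)$ for all $j\le r$ and all $v$, with
\[
|\SR_r(v)|=O(\pi_L(v)^\eps)\quad\text{for every }v.
\]
In particular, $|E(G)|=\sum_v|\SR_1(v)|=O(\sum_v\pi_L(v)^\eps)$.
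\end{lemma}
\begin{proof}
We remove vertices one at a time from a set $U$, initially $V(G)$. Vertices removed later are smaller. For any vertex $v$, let $R_j(v)$ be the set of vertices of $U\setminus\{v\}$ that are joined to $v$ by a path of length at most $j$ with no inner vertex in $U$. At the moment when $v$ is removed, $R_j(v)=\SR_j(v)$.

The algorithm runs in phases $d=1,2,4,\dots$ until $U$ is empty. Phase $d$ uses the thresholds
\[
d_1=d,\qquad d_j=r^2d\,d_{j-1}^{\,r}\quad(2\le j\le r).
\]
As long as some $v\in U$ satisfies $|R_j(v)|\le d_j$ for all $j\le r$, it removes such a vertex. Note that $d_r=O(d^c)$ for a constant $c=c(r)$.

\emph{Surviving vertices have large fans.} Consider the end of phase $d$. We claim that every $v\in U$ has a \emph{fan} of $d$ paths to $U\setminus\{v\}$: paths of length at most $r$ that have no inner vertex in $U$ and pairwise share only $v$.

Every removed vertex $x$ satisfies $|\SR_j(x)|\le d_j$. Following left-to-right minima along a path from $x$ to $U$ therefore shows that $|R_j(x)|\le j\,d_j^{\,j}$. Since $v$ was not removed, $|R_j(v)|>d_j$ for some $j$. If $j=1$, the claim is clear. Otherwise take a maximal fan of paths of length at most $j$, and suppose that it has fewer than $d$ paths. By maximality, every member of $R_j(v)$ is an end of the fan or lies in $R_{j-1}(x)$ for an inner vertex $x$ of the fan. Thus $|R_j(v)|\le d+d(j-1)^2d_{j-1}^{\,j-1}\le d_j$, a contradiction.

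\emph{Fans create paths.} Let $h=\lceil 2c/\eps\rceil$ and $L=hr$. Suppose that $v$ survives a phase $d\ge2L$. Starting at $v$, we extend a path $h$ times by a member of the fan at its current end. Each earlier vertex blocks at most one member of that fan, so there are at least $d-L\ge d/2$ choices at each step. Different choices give different paths, because the pieces can be recovered by cutting at the vertices of $U$. Hence $\pi_L(v)\ge(d/2)^h$.

It follows that every vertex $v$ is removed in a phase $d\le4L\,\pi_L(v)^{1/h}$. In that phase $d_r^2=O(\pi_L(v)^\eps)$, which bounds $|\SR_r(v)|$.

\emph{Run time.} For $u,v\in U$ with $u\in R_r(v)$, we store the least $j$ with $u\in R_j(v)$, both in a table and in doubly linked adjacency lists. We also maintain the numbers $|R_j(v)|$ and a list of removable vertices. When $x$ is removed, we delete its entries and update each pair $u,v\in R_r(x)$ with the sum of the values of $ux$ and $xv$, if this sum is at most $r$ and improves the old value. This takes time $O(d_r^2)$. Each phase begins with a scan of $U$, so a vertex removed in phase $d$ is scanned at most $d$ times. The initialization takes time $O(|G|+|E(G)|)$. All these costs are within the claimed bound.
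\end{proof}

\subsection{Sunflowers}

In this subsection $G$ is an ordered graph and $\omega$ is an integer with $|\WR_{2r^2}(v)|\le\omega$ for all $v$. By Lemma~\ref{lem:facts}(c), also $|A(v)|\le\omega$.

\begin{definition}
Let $0\le j\le r$. A pair $(S,B)$ of vertex sets is a \emph{$j$-sunflower} if $S\subseteq A(b)\setminus\{b\}$ for all $b\in B$ and the sets $A^j_S(b)$, $b\in B$, are pairwise disjoint.
\end{definition}

Every pair $(\emptyset,B)$ is a $0$-sunflower. The next lemma increases $j$ by one.

\begin{lemma}\label{lem:step}
Let $j<r$, $t\ge2$, $\ell\ge1$ and $p\ge\pi_{t^2r^2}(G)$. Let $(S,B)$ be a $j$-sunflower with
\[
|B|\ge(2\ell\omega)^t\cdot4t^2r^2\omega\,p^{2/t}.
\]
Then there is a $(j+1)$-sunflower $(S\cup U,B')$ with $|U|<t$, $B'\subseteq B$ and $|B'|\ge\ell$.
\end{lemma}
\begin{proof}
We construct sets $B=B_0\supseteq B_1\supseteq\cdots$ and $U_i=\{u_1,\dots,u_i\}$ such that $|B_i|\ge|B|/(2\ell\omega)^i$ and
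\[
U_i\subseteq A^{j+1}_S(b)\setminus A^j_S(b)\quad\text{for all }b\in B_i .
\]
Given $B_i$ with $i<t$, take a maximal pairwise disjoint subfamily of the sets $A^{j+1}_{S\cup U_i}(b)$, $b\in B_i$. If it has at least $\ell$ members, we are done with $U=U_i$. Otherwise its union has at most $\ell\omega$ vertices and meets all of these sets. Some vertex $u_{i+1}\notin S\cup U_i$ therefore lies in the sets of at least $|B_i|/(\ell\omega)\ge2$ vertices $b$. At most one of these has $u_{i+1}\in A^j_S(b)$, and the others form $B_{i+1}$.

Suppose that we reach $i=t$. For $b\in B_t$ and $u\in U_t$, choose a directed path from $b$ to $u$ with at most $r$ arcs whose other vertices lie in $A_S^j(b)$. Replace its arcs by their defining paths in $G$ and omit the last vertex of the resulting walk. Let $T_b$ be the set of vertices on these $t$ walks. Then $G[T_b]$ is connected, $|T_b|\le tr^2$, and every $u\in U_t$ has a neighbor in $T_b$.

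If $x\in T_b$, then $\WR_r(x)$ meets $A_S^j(b)$, namely in the tail of the arc on whose path $x$ lies. The sets $A_S^j(b)$ are disjoint, so every vertex lies in at most $\omega$ sets $T_b$. We discard the at most $t\omega$ sets that meet $U_t$ and choose greedily among the others. This gives
\[
N\ge\frac{|B_t|-t\omega}{tr^2\omega}\ge4tp^{2/t}-1>t+p^{2/t}
\]
pairwise disjoint sets $T_b$ that avoid $U_t$.

Every sequence $T_{b_1},\dots,T_{b_{t-1}}$ of distinct such sets yields a path that visits, in this order, $u_1,T_{b_1},u_2,\dots,T_{b_{t-1}},u_t$. Its length is at most $(t-1)(tr^2+1)\le t^2r^2$. These paths are distinct and start at $u_1$. There are at least $(N-t)^{t-1}>p$ of them, a contradiction.
\end{proof}

Iterating Lemma~\ref{lem:step} raises the later losses to the powers $t$ used in the earlier steps. We compensate by letting $t$ grow quickly.

\begin{lemma}\label{lem:sunflower}
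For all $r$ and $\eps$ there are constants $s,g,C,L$, independent of $G$, $\omega$ and $m\ge1$, with the following property. If $|B|\ge C(m\omega)^g\pi_L(G)^\eps$, then there is an $r$-sunflower $(S,B')$ with $|S|\le s$, $B'\subseteq B$ and $|B'|\ge m$.
\end{lemma}
\begin{proof}
For $1\le j\le r$ put $t_j=\lceil2r/\eps\rceil\,t_1\cdots t_{j-1}$. Let $s=\sum_jt_j$, $L=t_r^2r^2$ and $p=\pi_L(G)$. Define
\[
\ell_r=m,\qquad \ell_{j-1}=\bigl\lceil(2\ell_j\omega)^{t_j}\cdot4t_j^2r^2\omega\,p^{2/t_j}\bigr\rceil .
\]
If $|B|\ge\ell_0$, we apply Lemma~\ref{lem:step} with $(t_1,\ell_1),\dots,(t_r,\ell_r)$ in turn and obtain the sunflower. When the recursion for $\ell_0$ is unrolled, the total exponent of $p$ is $\sum_j2t_1\cdots t_{j-1}/t_j\le\eps$. Hence $\ell_0\le C(m\omega)^gp^\eps$ for suitable $C$ and $g$.
\end{proof}

\section{Compressing Quantifier Ranges}\label{sec:compress}

The goal of this section is the following data structure.

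\begin{theorem}\label{thm:types}
For all $q,k,l$ and $\eps$ there is an $L$ such that every graph $G$ with at most $l$ labels can be preprocessed in time $O(\pi_L(G)^\eps|G|)$, after which $\tp_q(\bar a)$ can be computed in time $O(\pi_L(G)^\eps)$ for any tuple $\bar a$ of length at most $k$.
\end{theorem}

\subsection{Exchanging Distant Vertices}

The next lemma has the same quantifier rank in its hypothesis and its conclusion. This will allow an induction on the rank.

\begin{lemma}\label{lem:swap}
Let $\bar s$ enumerate $S\subseteq V(G)$, let $\bar a$ be a tuple, and let $b,b'\notin S$ satisfy $\tp_q(\bar sb)=\tp_q(\bar sb')$. Suppose that in $G-S$ the vertices $b$ and $b'$ have distance greater than $2^{q+1}$ from each other and from all entries of $\bar a$ outside $S$. Then $\tp_q(\bar ab)=\tp_q(\bar ab')$.
\end{lemma}
\begin{proof}
Types are taken in $G$. Distances are taken in $G-S$, and members of $S$ have infinite distance from all vertices. We show by induction on $q$ that, for tuples $\bar b,\bar b'$ outside $S$, the conditions
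\[
\tp_q(\bar s\bar b)=\tp_q(\bar s\bar b'),\qquad\dist(\bar b,\bar b')>2^{q+1},\qquad\dist(\bar a,\bar b\bar b')>2^q
\]
imply $\tp_q(\bar a\bar b\bar b')=\tp_q(\bar a\bar b'\bar b)$. For $q=0$, every edge between two of the three tuples has an end in $S$, and the first condition takes care of these edges.

Let $q\ge1$. By symmetry it suffices to find for each vertex $c$ a vertex $c'$ with $\tp_{q-1}(\bar a\bar b\bar b'c)=\tp_{q-1}(\bar a\bar b'\bar bc')$.

Suppose $\dist(c,\bar b)\le2^{q-1}$. Choose $c'$ with $\tp_{q-1}(\bar s\bar bc)=\tp_{q-1}(\bar s\bar b'c')$. Distance at most $2^{q-1}$ in $G-S$ is definable with rank $q-1$ and parameters $\bar s$, so $\dist(c',\bar b')\le2^{q-1}$. Thus $\bar bc$ and $\bar b'c'$ have distance greater than $2^q$ from each other and greater than $2^{q-1}$ from $\bar a$. By induction, $\tp_{q-1}(\bar a\,\bar bc\,\bar b'c')=\tp_{q-1}(\bar a\,\bar b'c'\,\bar bc)$. Dropping the last entry and reordering gives the claim. The case $\dist(c,\bar b')\le2^{q-1}$ is symmetric. In the remaining case, take $c'=c$ and apply the induction hypothesis to $\bar ac$, $\bar b$ and $\bar b'$.
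\end{proof}

\subsection{Choosing Representatives}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We use induction on $q$, simultaneously for all $k$ and $\eps$. For $q=0$ we only have to test adjacency, which the sets $\SR_1(v)$ from Lemma~\ref{lem:order} allow. Now assume the theorem for $q$. We prove it for $q+1$.

\emph{Parameters.} Let $r=2^{q+1}$ and $\delta=\eps/3$. Let $s$ and $g$ be given by Lemma~\ref{lem:sunflower} for $r$ and $\delta$. Write $p=\pi_L(G)$, where $L$ is large enough for the finitely many results that we invoke. Compute an order using Lemma~\ref{lem:order} with radius $2r^2$, and put
\[
\omega=\bigl(1+\max_v|\SR_{2r^2}(v)|\bigr)^{2r^2},\qquad m=(k+1)\omega+1 .
\]
Then $|\WR_{2r^2}(v)|\le\omega$ for all $v$. Since $s$ and $g$ are already fixed, we can choose the exponent in Lemma~\ref{lem:order} so small that $\omega^{3g+s+3}=O(p^\delta)$. By induction, after preprocessing in time $O(p^\delta|G|)$, we can compute the $q$-type of any tuple of length at most $\max(k,s)+1$ in time $O(p^\delta)$.

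\emph{Preprocessing.} The sets $A(v)$ and $A_S(v)$ refer to $\vec G_r$. Let $\bot$ be a new element that is smaller than all vertices, and let $A^+(v)=A(v)\cup\{\bot\}$. For each $c\in V(G)\cup\{\bot\}$ we build a list $R_c$. It is initially empty, and we process the vertices $b$ with $c\in A^+(b)$ one after another.

To process $b$, consider every $S\subseteq A(b)\setminus\{b\}$ such that $|S|\le s$ and
\begin{equation}\label{eq:above}
\text{all members of $A_S(b)$ are larger than $c$.}
\end{equation}
Let $\bar s$ list $S$ in increasing order. Among the vertices $b'\in R_c\setminus S$ with $\tp_q(\bar sb')=\tp_q(\bar sb)$, greedily choose a maximal family whose sets $A_S(b')$ are pairwise disjoint. If this family has at least $m$ members for some $S$, we \emph{skip} $b$. Otherwise we append $b$ to $R_c$.

\emph{The lists are short.} Let $\tau=O(1)$ bound the number of $q$-types of tuples of length at most $s+1$. Suppose that there is an $r$-sunflower $(S,B)$ with $|S|\le s$, $B\subseteq R_c$ and $|B|\ge\omega+\tau(m\omega+1)$.

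At most $\omega$ members of $B$ violate~\eqref{eq:above}. For $c=\bot$ this is trivial. Otherwise, by Lemma~\ref{lem:facts}(c), the set $A_S(b)$ of each violating vertex meets $\WR_{2r^2}(c)$, and these sets are disjoint. Among the other members of $B$, at least $m\omega+1$ have the same type $\tp_q(\bar sb)$. Let $b$ be the last of them to be processed. At that time, the union of the sets in the greedy family for $S$ met the at least $m\omega$ disjoint sets of the earlier ones. Each set has at most $\omega$ elements, so the family had at least $m$ members. Then $b$ was skipped, a contradiction.

Hence there is no such sunflower, and Lemma~\ref{lem:sunflower} bounds every $|R_c|$ by $M=O(\omega^{3g}p^\delta)$.

\emph{The lists represent all vertices.} Let $\bar a$ have length at most $k$, and put $A^+(\bar a)=\{\bot\}\cup\bigcup_iA(a_i)$. We claim that
\begin{equation}\label{eq:rep}
\tp_{q+1}(\bar a)=\bigl\{\tp_q(\bar ab') : b'\in R_c,\ c\in A^+(\bar a)\bigr\}.
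\end{equation}
Let $b$ be any vertex, and let $c$ be the \emph{largest} element of $A^+(b)\cap A^+(\bar a)$. If $b\in R_c$, then $\tp_q(\bar ab)$ occurs on the right. Otherwise $b$ was skipped because of some set $S$. By~\eqref{eq:above} and the choice of $c$, the set $A_S(b)$ is disjoint from every $A(a_i)$. The set $A(b)\cup\bigcup_iA(a_i)$ has fewer than $m$ elements, so it is disjoint from $A_S(b')$ for some member $b'\in R_c$ of the greedy family. By Lemma~\ref{lem:facts}(b), in $G-S$ the vertices $b$ and $b'$ have distance greater than $r$ from each other and from the entries of $\bar a$ outside $S$. Lemma~\ref{lem:swap} gives $\tp_q(\bar ab)=\tp_q(\bar ab')$, which proves~\eqref{eq:rep}.

\emph{Run time.} The preprocessing considers $O(\omega^{s+1}|G|)$ triples $(c,b,S)$. For each of them it computes at most $M+1$ types and at most $M+1$ sets $A_S(\cdot)$, each set in time $O(\omega^2)$. The total is $O(\omega^{s+3}Mp^\delta|G|)=O(p^{3\delta}|G|)$. A query is answered using~\eqref{eq:rep} in time $O(\omega Mp^\delta+\omega^2)=O(p^{3\delta})$.
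\end{proof}

\section{Model-Checking}\label{sec:mc}

Theorem~\ref{thm:types} charges every vertex for the largest path count in the graph. To obtain linear expected time, we apply it only to local pieces.

\subsection{Locality}

\begin{corollary}\label{cor:local}
For all $D$, $l$, $\eps$ and every formula $\psi(x)$ there is an $L$ with the following property. Let $H$ be an induced subgraph of $G$, equipped with at most $l$ labels, whose vertices have pairwise distance at most $D$ in $G$. Given $H$, one can compute $\{v:H\models\psi(v)\}$ in time $O(\sum_{v\in V(H)}\pi_L(v)^\eps)$, where paths are counted in $G$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:types} gives time $O(\pi_{L'}(H)^{\eps/2}|H|)$ for some $L'$. By Lemma~\ref{lem:near}, we have $\pi_{L'}(H)\le\pi_{L'+D}(v)^2$ for every $v\in V(H)$.
\end{proof}

Let $N_r(v)$ be the set of vertices at distance at most $r$ from $v$. A formula $\psi(x)$ is \emph{$r$-local} if $G\models\psi(v)$ is always equivalent to $G[N_r(v)]\models\psi(v)$.

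\begin{proposition}[Gaifman~\cite{Gaifman}]\label{prop:gaifman}
Every first-order sentence can be effectively transformed into an equivalent Boolean combination of sentences of the form
\begin{equation}\label{eq:basic}
\exists x_1\dots\exists x_k\Bigl(\bigwedge_{i<j}\dist(x_i,x_j)>2r\ \wedge\ \bigwedge_i\psi(x_i)\Bigr),
\end{equation}
where $\psi$ is $r$-local.
\end{proposition}

\subsection{Model-Checking in Arbitrary Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
It suffices to decide a sentence of the form~\eqref{eq:basic}. The case $r=0$ is trivial, so let $r\ge1$. Put $\delta=\eps/2$ and let $L$ be sufficiently large. By Lemma~\ref{lem:order}, we can afford a constant number of passes over all edges.

\emph{Step 1: computing $W=\{v:G\models\psi(v)\}$.} Apply Lemma~\ref{lem:order} with radius $2r$ and exponent $\delta/(4r)$, and let the sets $A(u)$ refer to $\vec G_{2r}$. Every $x\in A(u)$ has distance at most $4r^2$ from $u$. Lemma~\ref{lem:near} therefore gives $|\SR_{2r}(x)|=O(\pi_L(u)^{\delta/(2r)})$, and so
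\[
|A(u)|=O(\pi_L(u)^\delta).
\]
For each vertex $c$ let $H_c=G[\{u:c\in A(u)\}]$. Using the sets $\SR_1(u)$ to list the edges, we can construct all sets $A(u)$ and all graphs $H_c$ in time $O(\sum_u\pi_L(u)^{2\delta})$.

For every $v$, compute the minimum $c(v)$ of $N_r(v)$ by $r$ passes over the edges. Each $u\in N_r(v)$ is joined to $c(v)$ by a path of length at most $2r$ inside $N_r(v)$. Its minimum is $c(v)$, so $c(v)\in A(u)$. Thus $H_{c(v)}$ contains $N_r(v)$, and $v\in W$ if and only if $H_{c(v)}\models\psi(v)$.

The vertices of each $H_c$ have pairwise distance at most $8r^2$ in $G$. Corollary~\ref{cor:local} evaluates $\psi$ on all these graphs in total time
\[
O\Bigl(\sum_u|A(u)|\,\pi_L(u)^\delta\Bigr)=O\Bigl(\sum_u\pi_L(u)^\eps\Bigr).
\]

\emph{Step 2: finding $k$ distant vertices in $W$.} Greedily pick vertices of $W$ at pairwise distance greater than $2r$, using one breadth-first search for each. If we find $k$ of them, the sentence holds. Otherwise, $W$ is covered by fewer than $k$ balls of radius $2r$.

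Let $H$ be the subgraph induced by the vertices at distance at most $r$ from $W$. Two vertices of $W$ have distance at most $2r$ in $G$ if and only if they do in $H$. Since $H$ is covered by fewer than $k$ balls of radius $3r$ in $G$, the vertices of each component of $H$ have pairwise distance at most $k(6r+1)$ in $G$. Add $W$ as a label. For each component, use Corollary~\ref{cor:local} to find the largest $j\le k$ such that it contains $j$ vertices of $W$ at pairwise distance greater than $2r$. The sentence holds if and only if these numbers sum to at least $k$. The components are disjoint, so this takes time $O(\sum_v\pi_L(v)^\eps)$.
\end{proof}

The bound of Theorem~\ref{thm:instance} does not depend on the labeling. Together with Theorem~\ref{thm:moment}, it proves Theorem~\ref{thm:main}.

\section{Implications for Various Graph Models}\label{sec:models}

We first recover the bounds of~\cite{DKR} and then prove Theorem~\ref{thm:models}. Constants may now depend on the parameters of the model.

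\subsection{Power-Law-Bounded Models}\label{sec:plb}

Assume~\eqref{eq:plb} for paths and take $w_{v_i}=\sqrt{n/i}$. For $\alpha\ge3$ we have $(n/i)^{1/(\alpha-1)}\le w_{v_i}$, so the model is path-bounded with slack $\kappa^{\ell^2}$. For $2<\alpha<3$ we have $(n/i)^{1/(\alpha-1)}\le w_{v_i}n^{(3-\alpha)/2}$, so the slack is $\kappa^{\ell^2}n^{(3-\alpha)\ell}$. In each case Theorem~\ref{thm:main} yields~\eqref{eq:old}.

\subsection{Preferential Attachment Model}

Fix $m\ge1$ and $\delta\ge0$. The vertices $v_1,v_2,\dots$ arrive in turn, and each attaches $m$ edges to vertices chosen with probability proportional to their degree plus $\delta$. We allow any of the three variants in~\cite{DHH}. The exponent is $3+\delta/m$, and $\delta=0$ is the Barab\'asi--Albert model. The following bound extends one of Bollob\'as and Riordan~\cite{BR}.

\begin{proposition}[{\cite[Corollary 2.3]{DHH}}]
Let $a=m/(2m+\delta)$. There is a constant $C$ such that every fixed path $P$ with $\ell$ edges is present with probability at most $(Cm^2)^\ell\prod_{v_iv_j\in E(P),\,i<j}i^{-a}j^{a-1}$.
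\end{proposition}

Since $a\le1/2$, each factor is at most $1/\sqrt{ij}=w_{v_i}w_{v_j}/n$, where $w_{v_i}=\sqrt{n/i}$. Hence the slack is constant.

\subsection{Chung--Lu and Configuration Model}

The Chung--Lu graph with exponent $\alpha$ has weights $d_i=c(n/i)^{1/(\alpha-1)}$ for a constant $c>0$. Each edge $v_iv_j$ is present independently with probability $\min(1,d_id_j/\sum_kd_k)$. As $\sum_kd_k=\Theta(n)$, for $\alpha\ge3$ the slack is constant with respect to $w_{v_i}=\sqrt{n/i}$.

The configuration graph with exponent $\alpha$ has prescribed positive degrees $d_i=O((n/i)^{1/(\alpha-1)})$ with even sum $D\ge n$. Its half-edges are matched uniformly, and then loops are erased and parallel edges are merged. A path $P$ with $\ell$ edges can be realized by half-edges in at most $\prod_{v_iv_j\in E(P)}d_id_j$ ways. Each occurs with probability $\prod_{i=1}^{\ell}(D-2i+1)^{-1}$, which is at most $(2/n)^\ell$ for $n\ge4\ell$. Smaller $n$ are absorbed by a slack of $(4\ell)^\ell$. For $\alpha\ge3$ the slack is thus constant.

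\subsection{Geometric Inhomogeneous and Hyperbolic Random Graphs}

Fix a dimension $d$ and $1<\beta<\infty$. In a GIRG with exponent $\alpha$~\cite{BKL}, each vertex independently gets a weight with $\Pr[w_v\ge x]=x^{1-\alpha}$ for $x\ge1$, and an independent uniform position $x_v$ on the $d$-dimensional unit torus. Given these, edges are independent with probabilities
\[
\Theta\Bigl(\min\Bigl\{1,\Bigl(\frac{w_uw_v}{n\|x_u-x_v\|_\infty^d}\Bigr)^\beta\Bigr\}\Bigr).
\]
For fixed $x_u$, the value $\|x_u-x_v\|_\infty^d$ is uniform on $[0,2^{-d}]$. Since $\beta>1$, averaging over $x_v$ gives $O(w_uw_v/n)$, as observed in~\cite{BKL}. We integrate out the positions along a path one at a time, beginning at its end. For $\alpha\ge3$ this verifies Definition~\ref{def:pb} with constant slack.

For hyperbolic random graphs~\cite{HRG}, fix a temperature $T\in[0,1)$, and let $a=(\alpha-1)/2$ and $R=2\ln n+O(1)$. Each vertex independently gets a uniform angle and a radius $\rho_v\in[0,R]$ with density $a\sinh(a\rho)/(\cosh(aR)-1)$. Two points with angular difference $\Delta\in[0,\pi]$ have distance $d_{uv}$ given by
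\begin{equation}\label{eq:hyp}
\cosh d_{uv}=\cosh(\rho_u+\rho_v)\sin^2(\Delta/2)+\cosh(\rho_u-\rho_v)\cos^2(\Delta/2).
\end{equation}
For $T>0$ they are independently adjacent with probability $(1+e^{(d_{uv}-R)/(2T)})^{-1}$. For $T=0$ they are adjacent if and only if $d_{uv}\le R$.

Put $w_v=e^{(R-\rho_v)/2}$. Then $\Pr[w_v\ge x]\le x^{1-\alpha}$, and~\eqref{eq:hyp} gives $e^{(R-d_{uv})/2}=O(w_uw_v/(n\Delta))$. So the edge probability is $O(\min\{1,(w_uw_v/(n\Delta))^\beta\})$, with $\beta=1/T$ for $T>0$ and $\beta=2$ for $T=0$. Integrating out the angles as above shows that the slack is constant for $\alpha\ge3$.

\subsection{Random Intersection and Kleinberg Graphs}

The random intersection graph with parameter $\delta$ (see~\cite{Farrell,DKR}) has $\lfloor n^\delta\rfloor$ attributes. Each vertex has each attribute independently with probability $p=n^{-(1+\delta)/2}$, and vertices with a common attribute are adjacent. Let $\delta\ge1$. If a path is present, choose an attribute for each of its edges and group the edges by attribute. A group of $e$ edges covers at least $e+1$ vertices, so it contributes a factor of at most $n^\delta p^{e+1}\le n^{-e}$ to the union bound. There are at most $\ell^\ell$ partitions of $\ell$ edges. Hence the model is path-bounded with unit weights and constant slack. By~\cite{DKR}, it is not $\alpha$-power-law-bounded for any $\alpha$.

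In Kleinberg's model~\cite{Kleinberg}, each vertex of a square grid is adjacent to all vertices within a constant grid distance. It also makes a constant number of independent choices of further neighbors, with probabilities proportional to a fixed non-positive power of the distance. The normalizing constants of different vertices agree up to a constant factor, so each vertex is chosen $O(1)$ times in expectation. Distinct long-range edges of a path come from distinct, independent choices. Thus $\E[\pi_L(v)]=O(1)^L$, and Theorem~\ref{thm:instance} applies directly. This completes the proof of Theorem~\ref{thm:models}.

\section{Lower Bounds}

We now prove Theorem~\ref{thm:lower}. The class FPT/poly consists of the problems solvable in FPT time with advice of FPT length that depends only on the input length and the parameter. As in~\cite{DR}, labels carve an arbitrary instance out of a random graph.

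\begin{lemma}\label{lem:advice}
Let $n=N^b$ for a fixed integer $b$. Suppose that there is a translation $(\psi,N)\mapsto\psi_N$ of sentences, computable in time polynomial in $|\psi|+N$, such that a.a.s.\ $\Gn$ is a \emph{host} in the following sense. Given the host and a witness of polynomial size, one can compute in polynomial time, for each $N$-vertex graph $F$, a labeling $G_F$ of the host such that for all $\psi$ it has at most $|\psi_N|$ labels and
\[
F\models\psi\iff G_F\models\psi_N .
\]
If \MC{} can be solved on $(\Gn)$ in expected time $g(|\varphi|)n^c$, and $g(|\psi_N|)\le g'(|\psi|)N$ for some function $g'$, then $\rm AW[*]\subseteq FPT/poly$.
\end{lemma}
\begin{proof}
Enumerate the sentences by length as $\psi^1,\psi^2,\dots$, up to renaming variables. Let $T_i(G)$ be the largest run time for $\psi^i_N$ over all labelings of $G$ with at most $|\psi^i_N|$ labels. Definition~\ref{def:time} includes the worst labeling, so $\E[T_i(\Gn)]\le g'(|\psi^i|)Nn^c$. By Markov's inequality, with probability at least $1/2$ we have $T_i(\Gn)\le2^{i+1}g'(|\psi^i|)Nn^c$ for all $i$ simultaneously. For large $N$, some host has this property. With that host and its witness as advice, we solve model-checking on all $N$-vertex graphs in FPT time.
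\end{proof}

\subsection{Exponents Below Three}

An \emph{$N$-grid} consists of disjoint vertex sets $X=\{x_1,\dots,x_N\}$, $Y=\{y_1,\dots,y_N\}$ and $Z=\{z_{ij}:1\le i,j\le N\}$ of one of two kinds. In the first kind, the neighbors of each $z_{ij}$ in $X\cup Y$ are exactly $x_i$ and $y_j$. In the second kind, they are exactly $x_1,\dots,x_i$ and $y_1,\dots,y_j$. All other edges are arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
In both kinds of grid, $x_i$ is the neighbor of $z_{ij}$ in $X$ whose neighborhood in $Z$ is inclusion-minimal. The vertex $y_j$ is defined analogously. So rows and columns are first-order definable once $X$, $Y$ and $Z$ are labeled. To encode a graph $F$ on $\{1,\dots,N\}$, we also label the sets $\{z_{ii}\}$ and $\{z_{ij}:ij\in E(F)\}$. The first represents the vertices of $F$ and the second its edges. This gives a translation that does not depend on $N$.

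Let $\gamma=(3-\alpha)/8$. By Lemma~\ref{lem:advice}, it remains to find a.a.s.\ an $N$-grid whenever $N\le n^{\gamma/2}$.

\emph{Chung--Lu graphs, GIRGs, and hyperbolic graphs with $T>0$.} Put $\beta=1$ for Chung--Lu graphs and $\beta=1/T$ for hyperbolic graphs. Let $w=n^{1/2-\gamma/(2\beta)}$. A.a.s.\ there are $\Theta(nw^{1-\alpha})$ vertices with weight in $[w,2w]$. Among them we find disjoint sets $V_1,V_2$, each of size at least $n^{(3-\alpha)/2}=n^{4\gamma}$. In the geometric models we take these sets from two fixed regions of the torus, or two fixed ranges of angles, at positive distance from each other.

Given all weights and positions, the edges between $V_1$ and $V_2$ are independent with probabilities $\Theta((w^2/n)^\beta)=\Theta(n^{-\gamma})$. For hyperbolic graphs this follows from~\eqref{eq:hyp}. Fix disjoint sets $X,Y\subseteq V_1$ of size $N$. For given $i,j$, each vertex of $V_2$ independently has neighborhood exactly $\{x_i,y_j\}$ in $X\cup Y$ with probability $\Omega(n^{-2\gamma})$. Thus a grid of the first kind exists except with probability $N^2\exp(-\Omega(n^{2\gamma}))$.

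\emph{Hyperbolic graphs with $T=0$.} Describe a point by $(s,\theta)$, where $s=\rho-R/2$ and $\theta$ is its angle. For bounded $s_u,s_v$ and $\Delta$ bounded away from zero, \eqref{eq:hyp} gives
\begin{equation}\label{eq:margin}
\ln\frac{\cosh d_{uv}}{\cosh R}=s_u+s_v+2\ln\sin(\Delta/2)+O(n^{-2}).
\end{equation}
Consider the target points $x_k=(k/N,0)$, $y_k=(k/N,\pi)$ and $z_{ij}=(s,\theta)$, where
\[
s+2\ln\sin(\theta/2)=-\frac{i+1/2}{N},\qquad s+2\ln\cos(\theta/2)=-\frac{j+1/2}{N}.
\]
These equations give $\tan(\theta/2)=e^{(j-i)/(2N)}$. So $s$ is bounded and $\theta$ is bounded away from $0$ and $\pi$. The main term of~\eqref{eq:margin} is $(k-i-1/2)/N$ for the pair $x_k,z_{ij}$ and $(k-j-1/2)/N$ for the pair $y_k,z_{ij}$. Hence the targets form a grid of the second kind, with margin $1/(2N)$.

The main term is Lipschitz on the relevant range. We may therefore move each target within a box of side $\eta/N$, for a small constant $\eta>0$. The expected number of vertices in such a box is $\Theta(ne^{-aR/2}/N^2)=\Omega(n^{3\gamma})$. So a.a.s.\ all $N^2+2N$ boxes are occupied.
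\end{proof}

\subsection{Dependence on the Formula}

We use the tree encodings of Frick and Grohe~\cite{FG04} at constant depth; see also~\cite{GPSST}. Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

\begin{lemma}\label{lem:tree}
Fix $\alpha>2$ and $d\ge1$. Let $K=N^2$ and $n=N^b$ for a sufficiently large integer $b$. Then a.a.s.\ the Chung--Lu graph with exponent $\alpha$ contains an induced complete $K$-ary tree of depth $d$.
\end{lemma}
\begin{proof}
For $0\le j\le d$, let $W_j=K^{\alpha^{d-j}}$ and let $V_j$ be the set of vertices with weight in $[W_j,2W_j]$. Then $|V_j|=\Theta(nW_j^{1-\alpha})$. Pick a root in $V_0$. For $j=0,\dots,d-1$, expose the edges between the chosen vertices of $V_j$ and the set $V_{j+1}$, and choose $K$ neighbors for each of these vertices.

The expected number of available neighbors is $\Theta(W_jW_{j+1}^{2-\alpha})=\Omega(K^2)$. By the Chernoff bound, a.a.s.\ all $O(K^d)$ choices succeed. The probability that two chosen vertices of some $V_j$ have a common neighbor in $V_{j+1}$ is $O(K^{2d}W_0^4/n)$. The probability that an unexposed pair of chosen vertices is adjacent is $O(K^{2d}W_0^2/n)$. Both tend to zero if $b$ is large.
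\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
We may assume $g=\exp_h$ for a constant $h$. Put $e=h+2$, and let $m$ be the least positive integer with $\exp_e(m)\ge N$. The level-$0$ code of a number $i<m$ is a leaf with label $i$. The level-$(j+1)$ code of $i<\exp_{j+1}(m)$ is a root whose subtrees are the level-$j$ codes of the positions of the ones in the binary expansion of $i$.

We encode a graph $F$ on $\{0,\dots,N-1\}$ by a tree. Its root has a child for each ordered pair $(i,j)$ with $i=j$ or $ij\in E(F)$. Below that child we place the level-$e$ codes of $i$ and $j$, labeled as left and right. This tree has depth at most $e+2$, and every node has at most $N^2$ children. We can thus mark it inside the tree from Lemma~\ref{lem:tree}, using one more label for each depth.

Two level-$0$ codes are equal if their number labels agree. Two level-$(j+1)$ codes are equal if each child of either one equals some child of the other. As $e$ is constant, equality of level-$e$ codes is defined by a formula of length $O(m)$. Hence $\psi$ translates into a sentence $\psi_N$ of length at most $C|\psi|m$ for a constant $C\ge2$, padded if necessary to be longer than the number of labels.

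If $m\le C|\psi|$, then $g(|\psi_N|)\le\exp_h(C^2|\psi|^2)$. Otherwise $g(|\psi_N|)\le\exp_h(m^2)\le\exp_e(m-1)<N$. So Lemma~\ref{lem:advice} applies.
\end{proof}

\section{Conclusion}

A bound on the probabilities of paths suffices for efficient first-order model-checking, regardless of clustering. On Chung--Lu graphs, hyperbolic random graphs and GIRGs, the labeled problem takes linear expected time for $\alpha\ge3$ and is hard for $2<\alpha<3$.

Two questions remain open. First, our lower bounds need labels, and we do not know the complexity of the unlabeled problem for $\alpha<3$. Second, for models with polylogarithmic slack, such as $G(n,\log(n)/n)$, our run time is still $\log(n)^{f(|\varphi|)}n$. We do not know whether the exponent of the logarithm can be made independent of the formula for these models.

\end{document}
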